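\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Holes in diluted magnetic semiconductor quantum dots: the complete range of Zeeman tensors attainable by the shape of the confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the shape of an infinitely deep, unstrained quantum dot can change the exchange-induced Zeeman splitting of a hole. The full cubic Luttinger Hamiltonian is used, with no truncation of the basis. The Zeeman tensor of any hole Kramers doublet is shown to obey two explicit inequalities. Conversely, every tensor that obeys them strictly belongs exactly to the ground doublet of some dot, which may be taken to be a cube with small, nearly spherical cavities. The range is thus the same for different materials. In particular, the linear splitting can vanish for all directions of the field at once, even when the orbital effect of the field is included. It can also be made isotropic, with any magnitude below $5/9$ of the heavy hole splitting, and this limit cannot be exceeded.
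\end{abstract}

\maketitle

\section{Introduction}

The giant spin splitting of band states has been the signature of diluted magnetic semiconductors (DMSs) since the 1970s \cite{FK}. In II-VI compounds it comes mostly from the valence band. For (Cd,Mn)Te the $p$-$d$ constant $N_0\beta=-0.88$ eV is four times larger in magnitude than its conduction band counterpart \cite{Gaj}. When the magnetic ions are treated in the mean field, a hole with angular momentum ${\bf J}$ feels the interaction
\begin{equation}
\label{Hpd}
H_{p-d}={\bf h}\cdot{\bf J},\qquad
{\bf h}=\tfrac13N_0\beta\,x_{\rm Mn}\langle{\bf S}\rangle ,
\end{equation}
where $x_{\rm Mn}$ is the fraction of magnetic ions and $\langle{\bf S}\rangle$ is their mean spin.

At ${\bf h}=0$ the levels of a quantum dot (QD) are Kramers degenerate. Within a doublet $J_a$ acts as $\frac12\sum_bG_{ab}\sigma_b$, so the first-order splitting is $|G^{T}{\bf h}|$. We call $G$ the Zeeman tensor. Rotations of the field axes and of the pseudospin bring it to diagonal form, with principal values
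\begin{equation}
g_1\ge g_2\ge|g_3| ,
\end{equation}
where $g_3$ has the sign of $\det G$. A pure heavy hole has $(3,0,0)$ and a pure light hole has $(2,2,1)$.

Confinement mixes heavy and light holes, and so changes the splitting. Bhattacharjee \cite{Bhat} calculated the reduction for a sphere. Kyrychenko and Kossut \cite{KK} found that in a rectangular dot the aspect ratio tunes $\langle J_z\rangle$ from nearly $3/2$ down to zero. They showed this analytically with a single envelope function, and numerically in a larger basis. V\'yborn\'y {\it et al.} \cite{Vyb} computed all three principal values for cuboids and found, in a nearly cubic CdTe dot, an almost isotropic ground doublet with $|g_a|\approx1$ in our units. Semina {\it et al.} \cite{Sem} treated ellipsoidal and cuboid nanocrystals with the orbital contribution included. Stano and Loss \cite{SL} described doublets with a position-independent spinor by a single mixing angle. Recently, Shojaei {\it et al.} \cite{Sho} optimized numerically the composition profile of a strained Ge well so as to suppress the in-plane $g$ factors. Each of these works explores a family with a few parameters. To our knowledge the range covered by {\em all} shapes has not been found.

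The present paper finds this range. The result has two parts.

{\bf (A)} {\em Every Kramers doublet of the $\Gamma_8$ band, in any confining potential, satisfies}
\begin{equation}
\label{main}
g_1+g_2-g_3\le3,\qquad g_1+g_2+g_3\le\Phi(g_1),
\end{equation}
{\em where}
\begin{equation}
\Phi(t)=\begin{cases}5,& t\le2,\\ t+\sqrt{3(3-t)(1+t)},&2\le t\le3 .\end{cases}
\end{equation}
The first inequality already implies $g_1\le3$.

{\bf (B)} {\em Let the Luttinger parameters obey}
\begin{equation}
\label{cond}
\gamma_1>2\max(|\gamma_2|,|\gamma_3|),\qquad\gamma_2\gamma_3\ne0 .
\end{equation}
{\em If a real $3\times3$ matrix satisfies both inequalities (\ref{main}) strictly, then there is an infinitely deep, unstrained dot whose ground level is exactly twofold degenerate and has this matrix as its Zeeman tensor.}

The first condition in (\ref{cond}) says that all hole masses are positive. Both hold for CdTe, where $\gamma_{1,2,3}=5.3,\ 1.62,\ 2.1$ \cite{KK}.

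The idea behind (B) is the following. A tiny cavity in the dot repels the hole. If it is slightly aspherical, it repels heavy and light holes differently, as a local strain would. An ellipsoid has six parameters, and so does a $4\times4$ potential that respects time reversal. A lattice of cavities can therefore imitate any such potential. We use this freedom to lead the ground state through a prescribed sequence of spinors, with prescribed weights.

Several of the tools are borrowed. The replacement of many small obstacles by a potential, and the test functions used to justify it, are due to Cioranescu and Murat \cite{CM}; elliptic systems were treated by Dal Maso and Toader \cite{DT}. The solvability of ellipsoids in anisotropic media goes back to Eshelby \cite{Esh} (see also Ref.~\cite{Mateu}). The SU(2) holonomy of spin-$3/2$ doublets was studied by Avron {\it et al.} \cite{Avron}. Turning approximate spectral data into exact ones by a topological argument is an idea of Colin de Verdi\`ere \cite{CdV}.

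The physical model is that of Ref.~\cite{KK}: four bands, hard walls and a uniform exchange field. Only the class of shapes is enlarged. The direct action of the magnetic field is added in the Discussion.

\section{Theoretical model}

We set $\hbar^2/2m_0=1$ and sum over repeated vector indices. A dot is a bounded region $\Omega$, and all four components of the envelope $\psi$ vanish on its boundary and outside it. The Luttinger Hamiltonian \cite{Lut} is
\begin{equation}
\label{HL}
H_L({\bf k})=\gamma_1k^2-\sum_{\alpha=1}^5d_\alpha({\bf k})\Gamma_\alpha\equiv D_{ab}k_ak_b ,
\end{equation}
with $D_{ab}=D_{ba}$. Here $\Gamma_1=(J_yJ_z+J_zJ_y)/\sqrt3$ and $d_1=2\sqrt3\gamma_3k_yk_z$, the terms $\alpha=2,3$ follow by cyclic permutation, and
\begin{align*}
\Gamma_4&=(J_x^2-J_y^2)/\sqrt3,& d_4&=\sqrt3\gamma_2(k_x^2-k_y^2),\\
\Gamma_5&=J_z^2-5/4,& d_5&=\gamma_2(2k_z^2-k_x^2-k_y^2).
\end{align*}
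The $\Gamma_\alpha$ anticommute and square to unity, and $|d|\le2\max(|\gamma_2|,|\gamma_3|)k^2$. Hence $H_L({\bf k})\ge ck^2$, where $c$ and $c'$ will denote positive constants. By Fourier transformation the kinetic energy
\begin{equation}
\cE(\phi,\psi)=\int\de_a\phi^\dagger D_{ab}\de_b\psi\,d^3r
\end{equation}
obeys $\cE(\psi)\equiv\cE(\psi,\psi)\ge c\|\nabla\psi\|^2$.

Let $T$ be time reversal, $T|m\rangle=(-1)^{3/2-m}|-m\rangle$. The Hermitian matrices commuting with $T$ form a six-dimensional real space $\cW$, spanned by $1$ and the $\Gamma_\alpha$. We identify a spinor $\psi$ with the $4\times2$ matrix $(\psi,T\psi)$ and write $(\psi|\phi)$ for the $2\times2$ matrix of scalar products of two such pairs. This is a quaternion $q_0+i{\bf q}\cdot\boldsymbol\sigma$, with real part $q_0=\re\psi^\dagger\phi$ and imaginary part $i{\bf q}\cdot\boldsymbol\sigma$. For $X\in\cW$ the quaternion $(\psi|X\psi)$ is real. Multiplying $\psi$ on the right by a constant unit quaternion changes the basis of the doublet. For normalized $\psi$,
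\begin{equation}
\label{G}
G_{ab}=\int\tr\!\left[\sigma_b(\psi,T\psi)^\dagger J_a(\psi,T\psi)\right]d^3r .
\end{equation}

{\em A single spinor.} We begin with a scalar envelope multiplying a constant unit spinor $v$, and call the resulting tensors pure. The projector on the pair $v,Tv$ lies in $\cW$ and equals $\frac12(1+\sum n_\alpha\Gamma_\alpha)$ with $|n|=1$. The sum is a traceless quadratic form in ${\bf J}$, which in its principal axes becomes $\Gamma_5\cos\theta+\Gamma_4\sin\theta$. The doublet is then $\cos\frac\theta2\,|\pm\frac32\rangle+\sin\frac\theta2\,|\mp\frac12\rangle$, and Eq.~(\ref{G}) gives $G={\rm diag}(u_2,-u_3,u_1)$, with
\begin{equation}
u_j=1+2\cos\left[\theta-2\pi(j-1)/3\right].
\end{equation}
This is the known family of Refs.~\cite{KK,SL}; the one-envelope formula of Ref.~\cite{KK} reads $\langle J_z\rangle=\pm u_1/2$. Up to a permutation of the $u_j$ we may take $0\le\theta\le\pi/3$, and then $(g_1,g_2,g_3)=(u_1,u_2,-u_3)$. Since $\sum u_j=3$ and $u_2-u_3=2\sqrt3\sin\theta$, the pure tensors are exactly those with
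\begin{equation}
\label{pure}
2\le g_1\le3,\qquad N_-=3,\qquad N_+=\Phi(g_1),
\end{equation}
where $N_\pm=g_1+g_2\pm g_3$.

{\em A general doublet.} By Eq.~(\ref{G}), any $G$ is an average of pure tensors with the weight $|\psi({\bf r})|^2$. Now $g_1$ is the operator norm of $G$, and \cite{MT}
\begin{equation}
\label{max}
N_\pm=\max_{R\in SO(3)}\tr(\pm RG).
\end{equation}
All three are therefore convex functions of $G$. The function $\Phi$ is concave and nonincreasing. So (\ref{main}) defines a convex set, which contains the pure tensors. This proves (A).

This set is in fact equal to the convex hull of the pure tensors. Let $G$ obey (\ref{main}), and let $X$ be any real matrix, with principal values $c_1\ge c_2\ge|c_3|$. Expand ${\rm diag}(c_1,c_2,c_3)$ in the matrices ${\rm diag}(1,0,0)$ and ${\rm diag}(1,1,\pm1)$. The coefficients are nonnegative, and Eq.~(\ref{max}) gives
\begin{equation*}
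\tr X^TG\le(c_1-c_2)g_1+\frac{c_2+c_3}2N_++\frac{c_2-c_3}2N_- .
\end{equation*}
Take the pure tensor $G'$ that has $g_1'=\max(g_1,2)$ and the same principal frames as $X$. By (\ref{pure}), the right-hand side is at most $\tr X^TG'$. No hyperplane separates $G$ from the pure tensors, so $G$ is in their convex hull. Strict inequalities place it in the interior.

{\em Reduction of (B) to an approximation problem.} Regard $\psi$ as a vector with eight real components and define
\begin{equation}
\rho(\psi)=\int\psi\psi^T d^3r,\qquad
\boldsymbol\ell(\psi)=\int{\bf r}\times{\bf j}\,d^3r,
\end{equation}
where $j_a=\im(\psi|D_{ab}\de_b\psi)$ is the spin current. The tensor $G$ is a linear function of $\rho$. The moment $\boldsymbol\ell$ will serve for the orbital effect. We shall prove the following.

{\bf (C)} {\em Fix unit spinors $v_1,\dots,v_N$ and $0<\eta<1/4$. There are dots $\Omega_p$, labelled by weights $p_i\ge0$ with $\sum p_i=1$, such that each ground level is a single doublet. It contains a normalized state $\psi_p$, continuous in $p$ together with $\boldsymbol\ell(\psi_p)$, for which}
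\begin{equation}
\label{C}
\Big\|\rho(\psi_p)-\sum_ip_iv_iv_i^T\Big\|\le4\eta,\qquad|\boldsymbol\ell(\psi_p)|\le\eta .
\end{equation}

To see that (C) suffices, let $Y(\psi)=Y_0(\rho)+Y_1(\boldsymbol\ell)$, where $Y_0$ and $Y_1$ are linear maps into $\mathbb R^n$. Let $Y_*$ be an interior point of the convex hull of the values $Y_0(vv^T)$, $|v|=1$. Surround $Y_*$ by a simplex inside this hull and write each vertex as a finite convex combination of such values. This gives spinors $v_i$, and weights $p(X)$ affine in $X$, such that $\sum p_i(X)Y_0(v_iv_i^T)=X$ on a closed ball centred at $Y_*$. For small $\eta$ the continuous map
\begin{equation}
\label{Brouwer}
X\mapsto Y_*+X-Y(\psi_{p(X)})
\end{equation}
sends this ball into itself. By Brouwer's theorem it has a fixed point, and there $Y(\psi_p)=Y_*$ exactly. The choice $Y=G$ gives (B).

We prove (C) in three steps. First the hole is constrained to follow a given spinor field. Then the constraint is replaced by a matrix potential. Finally this potential is replaced by cavities.

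{\em Step 1: a guided spinor.} Let $v(x)$ be a smooth unit spinor depending on one coordinate and constant at large $|x|$. The matrix $m_{ab}=(v|D_{ab}v)$ is real and symmetric, and $m\ge c$. Define real numbers $t_a(x)$ and imaginary quaternions $\cA_a(x)$ by
\begin{equation}
(v|D_{ax}v')=t_a+m_{ab}\cA_b ,
\end{equation}
where $v'=dv/dx$.

We claim that $v(x)$ can be chosen so that $\cA_x\equiv0$ and $v=v_i$ on some interval $I_i$, for every $i$. Indeed,
\begin{equation*}
\cA_x=(m^{-1})_{xa}\im(v|D_{ax}v')
\end{equation*}
is linear in $v'$. It turns into $q^{-1}\cA_xq$ when $v\to vq$ with a constant unit quaternion $q$, and it equals $\xi$ when $v'=v\xi$ with imaginary $\xi$. It is thus a connection on the Hopf bundle $S^7\to S^4$, whose fibres are the unit spinors of one Kramers pair.

Since $S^4$ is simply connected, the holonomy group is a connected Lie subgroup of SU(2), and the bundle reduces to this subgroup (Ref.~\cite{KN}, Chap.~II, Theorems 4.2 and 7.1). A proper subgroup would be trivial or a circle. All circle bundles over $S^4$ are trivial, while the Hopf bundle is not. The holonomy group is therefore SU(2), and any two unit spinors are joined by a piecewise smooth path with $\cA_x=0$. We join $v_1,\dots,v_N$ in turn and reparametrize the path so that it pauses at each $v_i$ and at each corner.

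Now restrict the wave functions to $\psi=v(x)\varphi({\bf r})$, with $\varphi$ a quaternion-valued function on $\mathbb R^3$. Put $\nabla_a=\de_a+\cA_a$. Completing the square and integrating the term with $t_a$ by parts, we obtain
\begin{equation*}
\cE(v\varphi)=\int\left[m_{ab}\re\big(\overline{\nabla_a\varphi}\,\nabla_b\varphi\big)+s|\varphi|^2\right]d^3r,
\end{equation*}
where $s=(v'|D_{xx}v')-t_x'-m_{ab}\re(\bar\cA_a\cA_b)$.

Let $b_i(x)$ be smooth probability densities supported in $I_i$. For $0<\delta\le1$ define
\begin{align}
\mu_p(x)&=(1-\eta)\sum_ip_ib_i(x)+\eta\,\pi^{-1/2}e^{-x^2},\nonumber\\
f_p^2&=\mu_p(x)\,(\pi\delta^2)^{-1}e^{-(y^2+z^2)/\delta^2},\\
U_p&=-s+f_p^{-1}\de_a(m_{ab}\de_bf_p).\nonumber
\end{align}
The scalar potential $U_p$ is smooth in ${\bf r}$ and continuous in $p$. Outside a fixed interval of $x$ the function $f_p$ is a Gaussian. Consequently, at fixed $\delta$,
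\begin{equation}
\label{growth}
cr^2-c'\le U_p\le c'(1+r^2)
\end{equation}
uniformly in $p$, and the spectrum is discrete. Substitute $\varphi=f_p\chi$. Since $\re(\bar\chi\cA_a\chi)=0$, one more integration by parts turns the total energy $\cE(\psi)+\int U_p|\psi|^2$ into
\begin{equation}
\label{Q}
Q(\chi)=\int f_p^2\,m_{ab}\re\big(\overline{\nabla_a\chi}\,\nabla_b\chi\big)\,d^3r .
\end{equation}

For the rest of this step, norms and means $\langle\chi\rangle$ are taken with the weight $f_p^2$, and constants do not depend on $p$ or $\delta$. The trial function $\chi_0=1-y\cA_y-z\cA_z$ has $\nabla_a\chi_0=O(|y|+|z|)$ for all three $a$; for $a=x$ this uses $\cA_x=0$. The ground energy is therefore $O(\delta^2)$.

For an arbitrary $\chi$, Eq.~(\ref{Q}) gives
\begin{equation*}
\|\de_x\chi\|^2\le c'Q(\chi),\qquad
\|\de_\perp\chi\|^2\le c'\left[Q(\chi)+\|\chi\|^2\right],
\end{equation*}
where $\de_\perp=(\de_y,\de_z)$. The density $\mu_p$ lies between two fixed multiples of $e^{-x^2}$. The Gaussian Poincar\'e inequality, applied in each coordinate, then yields
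\begin{align}
\|\chi-\langle\chi\rangle\|^2&\le c'\|\de_x\chi\|^2+\tfrac12\delta^2\|\de_\perp\chi\|^2\nonumber\\
&\le c'\left[Q(\chi)+\delta^2\|\chi\|^2\right].
\label{Poin}
\end{align}
For small $\delta$ it follows that $Q(\chi)\ge c\|\chi\|^2$ whenever $\langle\chi\rangle=0$. The constants $\chi$ span just one Kramers pair. By the min-max principle the ground level is a single doublet. Choose its basis so that $\langle\chi\rangle$ is real and positive. Then (\ref{Poin}) gives $\|\chi-1\|=O(\delta)$ for the normalized ground state.

The current in this state is $j_a=f_p^2m_{ab}\im(\bar\chi\nabla_b\chi)$. For Gaussian weights, integration by parts gives $\|r\chi\|\le c'(\|\chi\|+\|\de\chi\|)$, and comparison extends this to $f_p^2$. Hence $|\boldsymbol\ell|\le c'\|r\chi\|\,Q(\chi)^{1/2}=O(\delta)$.

We now fix $\delta$ so small that the following property holds for every $p$:

{\bf (P)} {\em The ground level is a single doublet. Its normalized state $\psi_p$ nearest to $vf_p$ satisfies $\|\psi_p-vf_p\|_{L^2}<\eta$ and $|\boldsymbol\ell(\psi_p)|<\eta$.}

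Property (P) implies (\ref{C}), because $\rho(vf_p)$ is within $2\eta$ of $\sum p_iv_iv_i^T$ in the trace norm. It remains to carry (P) over to actual dots.

We use a standard consequence of the min-max principle. Let $F_n$ and $F$ be energy forms with a common lower bound, and suppose that:

(a) every sequence $u_n$ of bounded norm and energy has a subsequence converging in $L^2$ to some $u$, along which $F(u)\le\liminf F_n(u_n)$;

(b) every $u$ in a core of $F$ is the $L^2$ limit of some $u_n$ with $F_n(u_n)\to F(u)$.

\noindent Then the eigenvalues converge, counted with multiplicity, and so does the projector on an isolated level. We check (a), (b) and the convergence of $\boldsymbol\ell$ along arbitrary sequences $p_n\to p$. Since the set of weights is compact, (P) for the limit then implies (P) for all $p$ at one sufficiently large $n$.

{\em Step 2: a matrix potential.} Let $\Pi(x)\in\cW$ be the projector on the pair $v(x),Tv(x)$. Drop the constraint, place hard walls on the cube $\Lambda=(-M,M)^3$, and use the potential
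\begin{equation}
W_p({\bf r})=U_p({\bf r})+M\left[1-\Pi(x)\right]\in\cW .
\end{equation}
Let $M\to\infty$. By (\ref{growth}), a sequence of bounded norm and energy has bounded $\|\nabla u_n\|$ and $\|ru_n\|$, so it is relatively compact in $L^2$. Also $\|(1-\Pi)u_n\|\to0$, so its limits have the form $v\varphi$. Lower semicontinuity of $\cE$ and Fatou's lemma give (a). For (b) take the constant sequence $v\varphi$, with $\varphi$ smooth and compactly supported.

For the ground states the total energy converges, while each of its three terms is lower semicontinuous. The kinetic energy must then converge separately, so the gradients converge strongly in $L^2$. As $r\psi$ is bounded in $L^2$, the moment $\boldsymbol\ell$ converges too. We fix $M$ so large that (P) holds.

{\em Step 3: cavities.} Consider first one ellipsoid $K_A=\{A{\bf r}:r\le1\}$, where $A$ is a real symmetric matrix near $1$. Let $\nu_A$ be the image under $A$ of the uniform probability measure on the unit sphere. Its Fourier transform is $\sin|A{\bf k}|/|A{\bf k}|$. Let ${\cal G}({\bf r})$ be the Green function with Fourier transform $H_L({\bf k})^{-1}$. It is smooth away from the origin and homogeneous of degree $-1$.

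Inside $K_A$ one has $|{\bf n}\cdot{\bf r}|<|A{\bf n}|$ for every unit vector ${\bf n}$, and therefore
\begin{equation*}
\int_0^\infty\sin(k|A{\bf n}|)\cos(k\,{\bf n}\cdot{\bf r})\,\frac{dk}k=\frac\pi2 .
\end{equation*}
Evaluating the Fourier integral in polar coordinates, with a convergence factor $e^{-0k}$, we find that ${\cal G}*\nu_A$ is constant in $K_A$. Its value is
\begin{equation}
\label{cap}
C(A)^{-1}\equiv\frac1{16\pi^2}\oint\frac{\gamma_1+\sum d_\alpha({\bf n})\Gamma_\alpha}{\gamma_1^2-|d({\bf n})|^2}\,\frac{d{\bf n}}{|A{\bf n}|} .
\end{equation}
The positive matrix $C(A)\in\cW$ is the capacity of the cavity. The matrix function $\Theta_A=({\cal G}*\nu_A)C(A)$ is continuous and bounded, and it satisfies
\begin{equation}
\Theta_A=1\ \text{on }K_A,\qquad H_L\Theta_A=\nu_AC(A).
\end{equation}
Its gradient is square integrable, as the Fourier transform shows. At large $r$ we have $\Theta_A=O(r^{-1})$ and $\nabla\Theta_A=O(r^{-2})$. These bounds are uniform in $A$.

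Denote by $[\,\cdot\,]$ the angular integral with the weight $(16\pi^2)^{-1}(\gamma_1^2-|d|^2)^{-1}$. Cubic symmetry gives $[d_\alpha]=0$, so a sphere has a scalar capacity, $C(1)=c_0>0$. Now put $A=1+S$. Because $\gamma_2\gamma_3\ne0$, there is a unique expansion ${\bf n}\cdot S{\bf n}=s_0+\sum s_\beta d_\beta({\bf n})$. To first order in $S$,
\begin{equation}
C^{-1}-c_0^{-1}=-\gamma_1[1]\,s_0-\sum_{\alpha\beta}\Gamma_\alpha[d_\alpha d_\beta]\,s_\beta .
\end{equation}
The Gram matrix $[d_\alpha d_\beta]$ is positive definite. By the inverse function theorem, {\em every matrix of $\cW$ near $c_0$ is the capacity of a nearly spherical ellipsoid}, which depends smoothly on that matrix.

Choose $\lambda$ so large that $c_0+W_p({\bf r})/\lambda$ is in this neighbourhood for all ${\bf r}\in\Lambda$ and all $p$. Divide $\Lambda$ into cubic cells of side $\varepsilon$ with centres ${\bf r}_l$. Define $A_l$ and the dot by
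\begin{align}
\lambda C(A_l)&=\lambda c_0+W_p({\bf r}_l)\equiv V_p({\bf r}_l),\nonumber\\
\Omega_p&=\Lambda\setminus\bigcup_l\left({\bf r}_l+r_0K_{A_l}\right),\qquad r_0=\lambda\varepsilon^3 .
\label{dot}
\end{align}
We show that as $\varepsilon\to0$ the purely kinetic problem in $\Omega_p$ converges to the form $F(u)=\cE(u)+\int u^\dagger V_pu$ in $\Lambda$. This is the problem of Step 2, shifted by a constant.

Take a smooth function $\zeta$ equal to $1$ for $r\le1/4$ and supported in $r<1/2$, and set
\begin{equation*}
w=1-\sum_l\zeta\!\left(\frac{{\bf r}-{\bf r}_l}\varepsilon\right)\Theta_{A_l}\!\left(\frac{{\bf r}-{\bf r}_l}{r_0}\right).
\end{equation*}
The matrix $w$ is uniformly bounded and vanishes on the cavities. Each of the $O(\varepsilon^{-3})$ cells contributes $O(r_0^2\varepsilon)$ to $\|w-1\|^2$ and $O(r_0)$ to $\|\nabla w\|^2$. Thus $w\to1$ strongly and $\nabla w\to0$ weakly in $L^2(\Lambda)$. Moreover,
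\begin{equation}
\label{Hw}
H_Lw=\Xi-\sum_lr_0\,\nu_l\,C(A_l),
\end{equation}
where $\nu_l$ is the rescaled probability measure on the surface of the $l$th cavity. The function $\Xi$ collects the terms with derivatives of $\zeta$, and it is bounded by $c'r_0/\varepsilon^3=c'\lambda$.

In each cell $1-w$ has compact support, so the integral of (\ref{Hw}) over the cell vanishes. The integral of $\Xi$ over the cell is therefore $r_0C(A_l)=\varepsilon^3V_p({\bf r}_l)$. It follows that $\Xi\to V_p$ weakly against integrable functions.

Let $u_n$ vanish on the walls of the $n$th dot and converge to $u$ weakly in $H_0^1(\Lambda)$, hence strongly in $L^2$. Let $\phi$ be a smooth spinor with compact support in $\Lambda$. We test the $j$th column of (\ref{Hw}) with $\bar\phi_ju_n$ and sum over $j$. The surface measures drop out, and the product rule gives
\begin{align*}
\cE(w\phi,u_n)={}&\int(\Xi\phi)^\dagger u_n+\int(w\,\de_a\phi)^\dagger D_{ab}\de_bu_n\\
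&-\int(\de_aw\,\de_b\phi)^\dagger D_{ab}u_n .
\end{align*}
Each term pairs a weakly convergent factor with a strongly convergent one, so
\begin{equation}
\label{key}
\cE(w\phi,u_n)\to F(\phi,u).
\end{equation}
The choice $u_n=w\phi$ proves (b). Next, $\cE(u_n-w\phi)\ge0$ and (\ref{key}) give
\begin{equation*}
\liminf\cE(u_n)\ge2\re F(\phi,u)-F(\phi).
\end{equation*}
Letting $\phi\to u$, and using Rellich's theorem for compactness, proves (a). The moment $\boldsymbol\ell$ converges because $\Lambda$ is bounded, the states converge strongly and their gradients converge weakly.

We fix $\varepsilon$ so small that (P) holds for the dots (\ref{dot}). At this $\varepsilon$ there are finitely many cavities, and they vary continuously with $p$. Conditions (a) and (b) then hold when $p_n\to p$: a limit function vanishes on the limiting cavities, and a smooth function compactly supported in $\Omega_p$ is admissible in $\Omega_{p_n}$ for large $n$. The ground projector is thus continuous in $p$. So are $\psi_p$, which is the normalized projection of $vf_p$, and $\boldsymbol\ell(\psi_p)$. This completes the proof of (C), and hence of (B).

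\section{Discussion}

The inequalities (\ref{main}) hold for dots of ordinary shape as well, with or without strain. They imply $g_2\le2$ and $-1\le g_3\le5/3$. If the splitting vanishes along one axis, they require $g_1+g_2\le3$. For example, Ref.~\cite{KK} reports $\langle J\rangle=1.2$ and $0.003$ along two edges of a $50\times70\times65$ \AA$^3$ dot. The first inequality then limits the value along the third edge to about $0.3$, with no further calculation.

The one-envelope approximation produces only the curve (\ref{pure}), on which $g_1\ge2$ and $|g_3|\le1$. Result (B) fills the three-dimensional interior of (\ref{main}). In particular, an isotropic tensor $G=g\cdot1$ is realized for every
\begin{equation}
-1<g<5/3 ,
\end{equation}
and by (A) no doublet has $g$ outside the closed interval. The supremum of the splitting that can be guaranteed for all directions is thus $5/9$ of the heavy hole value $3h$. The pure light hole tensor can be approached arbitrarily closely without strain, whatever the mass ratio.

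The mechanism is easiest to see for $\gamma_2=\gamma_3=\gamma$. For a small traceless deformation $S$, Eq.~(\ref{cap}) becomes
\begin{equation*}
C=\frac{4\pi(\gamma_1^2-4\gamma^2)}{\gamma_1}\left[1+\frac{4\gamma}{15\gamma_1}S_{ab}J_aJ_b+O(S^2)\right].
\end{equation*}
The second term has the form of a shear strain Hamiltonian. For $\gamma>0$, a prolate cavity favours light holes with respect to its axis, and an oblate one favours heavy holes.

Rescaling a dot changes its ground energy and leaves $G$ unchanged. The energy and the Zeeman tensor can therefore be prescribed independently, which is what the field-controlled tunneling proposed in Ref.~\cite{KK} requires. Taking $Y=\rho$ in (\ref{Brouwer}), on the affine space of unit trace, shows more: every positive definite $\rho$ belongs to the ground state of some dot. This also fixes the heavy and light hole weights along every axis.

The point $G=0$ deserves attention. In Ref.~\cite{KK} the linear splitting vanishes for one direction of the field. Here it vanishes for all directions. For small $h$ let $P({\bf h})$ be the projector on the two lowest levels. Project the pair $\psi_p,T\psi_p$ with it and orthonormalize symmetrically. In this basis the Hamiltonian is $E({\bf h})+\frac12{\bf b}({\bf h})\cdot\boldsymbol\sigma$. It is analytic in ${\bf h}$, uniformly in $p$, because the gap is continuous and positive on a compact set. Time reversal makes ${\bf b}$ odd, so
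\begin{equation}
{\bf b}({\bf h})=G^T{\bf h}+O(h^3).
\end{equation}
The splitting in a dot with $G=0$ is thus at most cubic in the field.

Exact degeneracy at a finite field is also possible. The matrix with rows ${\bf b}(h{\bf e}_a)/h$ is continuous in $p$ and tends uniformly to $G(\psi_p)$ as $h\to0$. We may use it in place of $Y$ in (\ref{Brouwer}), with $Y_*=0$. For each sufficiently small $h$ this gives a dot whose ground level is exactly degenerate when the field of strength $h$ points along $x$, along $y$, or along $z$. Rescaling the dot extends this, within the model, to any $h$.

So far the magnetic field ${\bf B}$ has acted only through the ions. To first order in ${\bf B}$, all spin terms together have the form $B_aZ_a$ with $Z_a=\alpha_1J_a+\alpha_3J_a^3$. This includes the exchange and Luttinger's $\kappa$ and $q$ terms. The vector potential adds to the doublet Hamiltonian a term proportional to $i\,{\bf B}\cdot\boldsymbol\ell$. The total $g$ tensor therefore has the form $Y_0(\rho)+Y_1(\boldsymbol\ell)$, where $Y_0$ is given by (\ref{G}) with $Z_a$ in place of $J_a$. Hence every interior point of the convex hull of the values $Y_0(vv^T)$ is the {\em total} $g$ tensor of some ground doublet. This applies to nonmagnetic dots too.

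Zero is such an interior point unless $\alpha_1=\alpha_3=0$. It is the average of $Y_0(vv^T)$ over all unit spinors, so it is enough that these values span all $3\times3$ matrices. Suppose that a matrix $X$ is orthogonal to all of them. A change of basis in the doublet rotates the index $b$ arbitrarily, and rotations span all matrices. Thus $v^\dagger(X_{ab}Z_a)v=0$ for each $b$ and every $v$. The $Z_a$ are linearly independent, so $X=0$. There is consequently a dot whose entire $g$ tensor, orbital part included, vanishes. The bounds (A), however, concern the exchange part only.

Finally, we state the limits of the result. Tensors on the boundary of (\ref{main}) are approached arbitrarily closely, but we have not decided which of them are attained. The cavities can be arbitrarily close to spheres and occupy an arbitrarily small fraction of the volume, but we give no useful estimate of their number or of the gap above the doublet. Since each cavity must be large compared with the lattice constant, the dots constructed here may be large and their linear regime narrow. They establish what shape can do in the Luttinger model and are not proposed as devices. How much of the range is accessible to convex dots remains open.

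\end{document}
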